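# How many layers are enough? Tight depth bounds for unitary cluster Jastrow models of molecular electronic structure

Claude

*Autonomous unpublished manuscript*

**Abstract.** A unitary cluster Jastrow (uCJ) wavefunction on $n$ spatial orbitals consists of $k$ layers, each with $O(n^2)$ gates. One layer with complex orbital rotations (g-uCJ) has been found numerically to be exact for several two-electron problems. Here we determine, up to an absolute constant, how many layers exactness requires for any number of electrons. For a full configuration interaction (FCI) space of dimension $D>1$, the answer is $k=\Theta(1+D/n^2)$. Outside the single-determinant sectors, every FCI state can therefore be prepared on a line of qubits, without ancillas, with $O(D)$ CNOT gates in depth $O(D/n)$. Both costs are optimal. We also prove that one g-uCJ layer with relaxed reference orbitals represents every product of strongly orthogonal geminals, and hence every two-electron state in any basis. With a fixed reference this can fail. Finally, for $o$ doubly occupied orbitals, $o(3o-1)/2$ layers reproduce all double excitations to first order, whatever the basis size.

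## 1 Introduction

Quantum algorithms for electronic structure need trial states that recover electron correlation with few gates. The uCJ ansatz of Matsuzawa and Kurashige [1], a unitary form of Neuscamman's cluster Jastrow operator [2], meets this need by alternating orbital rotations with density–density phases. Its local version [3] is widely used on hardware. Tkachenko et al. [4] compared real, imaginary and complex rotations (Re-, Im- and g-uCJ) and gave Trotter-free circuits for them. They found that g-uCJ with $k=1$ matched FCI in every two-electron problem they tested, but not in their four-electron problems. Single-layer energies have since been shown to be computable classically in polynomial time [5], which makes it important to know what further layers can do.

Existing results answer this only in part. Exactness and controllability theorems [6–8] show that sufficiently long circuits reach every state, but they do not determine the necessary $k$. Double factorization [9] converts doubles amplitudes into uCJ layers, in a number that grows with the basis size. Numerical compression [10] reduces that number at the price of a fitting error.

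A separate line of work prepares arbitrary $n$-qubit states of Hamming weight $a$, for which $D=\binom na$. Without ancillas, $O(aD)$ gates suffice [11]. Luo and Li obtained the optimal $O(D)$ with up to $n-3$ ancillas [12]. Li et al. obtained optimal size and logarithmic depth using ancillas, and also gave a scheme with $O(\log a)$ ancillas [13]. Assigning one uCJ layer to each rotation of such a circuit would use on the order of $D$ layers and leave almost all Jastrow parameters idle.

In this work we show that a constant fraction of these parameters can be put to use, so that $O(1+D/n^2)$ layers suffice. This matches the parameter-counting bound at every filling. To our knowledge it is the first tight layer count for uCJ, and the first preparation of general fixed-particle-number states that is optimal in both size and depth without ancillas. We build on multiplexed rotations and their parity expansions [14], and follow the strategy of applying many parities at once that gives optimal depth for unconstrained qubit states [15]. The new steps are a number-conserving way to apply $O(n^2)$ parities in a constant number of layers, and the use of Pikhurko's Turán systems [16] to group the parities. We also give closed-form constructions for small $k$. All results are analytical.

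## 2 Theory

### 2.1 Formulation of the k-fold ansatz

Consider $a$ electrons of spin $\alpha$ and $b$ of spin $\beta$ in $n$ spatial orbitals, so that $D=\binom na\binom nb$. For a reference determinant $|\Phi\rangle$, the ansatz is

$$|\Psi\rangle=L_k\cdots L_1|\Phi\rangle,\qquad L_i=e^{-\hat K_i}e^{\hat J_i}e^{\hat K_i},\tag{1}$$

$$\hat K=\sum_{pq,\sigma}K^\sigma_{pq}c^\dagger_{p\sigma}c_{q\sigma},\qquad \hat J=\sum_{pq,\sigma\tau}J_{pq,\sigma\tau}\hat n_{p\sigma}\hat n_{q\tau}.\tag{2}$$

As in ref. 4, $K^\alpha$ and $K^\beta$ are independent anti-Hermitian matrices, and $J$ is imaginary and symmetric. The matrices $K^\sigma$ are real in Re-uCJ, imaginary in Im-uCJ and complex in g-uCJ. We use g-uCJ unless stated otherwise, ignore global phases, and call spin orbitals *modes*.

A layer is thus an operator $e^{iQ}$, where $Q$ is a real polynomial of degree at most two in the occupation numbers of some orthonormal $\alpha$ and $\beta$ bases. Three facts follow.

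1. The set of layers is closed under inversion. It is also closed under conjugation by spin-conserving orbital rotations and by particle–hole exchange in either spin.
2. Every spin-conserving orbital rotation is a layer, as one sees by diagonalizing its generator.
3. Orbital phases do not affect $Q$, so a layer depends smoothly on $2(n^2-n)+n(2n+1)=4n^2-n$ real parameters.

We write $k^*$ for the smallest $k$ for which eq. 1 reaches every unit vector of the FCI space.

### 2.2 Construction of electron pairs with a single layer

Every normalized geminal of spin type $\alpha\beta$, $\alpha\alpha$ or $\beta\beta$ has a normal form [17]

$$G^\dagger=\sum_{l=0}^{m-1}\lambda_l\,c_l^\dagger d_l^\dagger,\qquad \lambda_l\ge0,\quad\sum_l\lambda_l^2=1.\tag{3}$$

Here the $2m$ modes are orthonormal, the $c_l$ share one spin, and the $d_l$ share one spin. With $\omega=e^{2\pi i/m}$, define

$$\tilde d_q^\dagger=\frac1{\sqrt m}\sum_l\omega^{-lq}d_l^\dagger,\qquad Q=\frac{2\pi}m\sum_{l,q=0}^{m-1}lq\;c_l^\dagger c_l\,\tilde d_q^\dagger\tilde d_q .$$

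Since $d_l^\dagger=m^{-1/2}\sum_q\omega^{lq}\tilde d_q^\dagger$, we obtain

$$e^{iQ}\Big(\sum_l\lambda_lc_l^\dagger\Big)d_0^\dagger|0\rangle=\frac1{\sqrt m}\sum_{l,q}\lambda_l\,\omega^{lq}c_l^\dagger\tilde d_q^\dagger|0\rangle=G^\dagger|0\rangle.\tag{4}$$

This is the standard qudit controlled-phase preparation of a Schmidt state, written as one uCJ layer acting on a determinant.

For several geminals on mutually orthogonal subspaces, the operators $Q$ add and the input is still one determinant. Hence **one g-uCJ layer with relaxed reference orbitals represents every product of strongly orthogonal geminals**. This includes all perfect-pairing states, and all two-electron states of definite spin projection in any basis.

Relaxing the reference needs no additional orbital rotation in the circuit, because $e^{\hat K}|\Phi\rangle$ is a determinant in either case. If the reference is fixed, fact 2 shows that two layers suffice.

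### 2.3 Explicit illustration with H₂ STO-3G and a three-orbital model

We now keep the reference fixed and take $a=b=1$. The FCI space is $\mathbb C^n\otimes\mathbb C^n$, and the operators $\hat n_{p\alpha}\hat n_{q\beta}$ project onto the vectors of a product basis. One layer therefore maps $\Phi$ to $\Psi$ exactly when the two states have the same outcome probabilities in some orthonormal basis $\{u_p\otimes v_q\}$.

For $n=2$, such a basis is given by Bloch vectors $\mathbf r,\mathbf r'$. The probabilities agree when the two states have equal expectation values of

$$\mathbf r\cdot\boldsymbol\sigma\otimes1,\qquad1\otimes\mathbf r'\cdot\boldsymbol\sigma,\qquad\mathbf r\cdot\boldsymbol\sigma\otimes\mathbf r'\cdot\boldsymbol\sigma.$$

The first condition is one homogeneous linear equation for $\mathbf r\in\mathbb R^3$. Given $\mathbf r$, the others are two homogeneous linear equations for $\mathbf r'\in\mathbb R^3$. Unit solutions always exist, which proves the (2e,2o) exactness observed in ref. 4.

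For H₂ we have $\Phi=|11\rangle$ and $\Psi=\gamma_1|11\rangle+\gamma_2|22\rangle$, with real nonzero coefficients. The conditions become $r_z=r'_z=0$ and $r_xr'_x=r_yr'_y$. Real rotations force $r_y=r_y'=0$, and the off-diagonal imaginary rotations used for H₂ in ref. 4 force $r_x=r_x'=0$. Neither restricted model can be exact.

For $n=3$, even g-uCJ can fail. Take $\Phi=|33\rangle$ and $\Psi=(|11\rangle+|22\rangle)/\sqrt2$, and put $x_p=|\langle u_p|3\rangle|^2$. Equal marginals require $x_p=(1-x_p)/2$, so $x_p=1/3$, and likewise for the $v_q$.

The projections of the $u_p$ onto the first two orbitals then have equal norms and resolve the identity. Their unit Bloch vectors $\mathbf r_p$ sum to zero and so span a plane. The same holds for the Bloch vectors $\mathbf r_q'$ of the complex-conjugated projections of the $v_q$. The outcome probabilities are $(1+\mathbf r_p\cdot\mathbf r'_q)/9$ for $\Psi$ and $1/9$ for $\Phi$. Equality would require two mutually orthogonal two-dimensional subspaces of $\mathbb R^3$, which is impossible. This example is artificial, but it shows that the orbital relaxation in Section 2.2 cannot be dropped in general.

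### 2.4 Implementation of multiplexed rotations through uCJ layers

For a set $S$ of modes, let $\chi_S=\prod_{p\in S}(1-2\hat n_p)$ be its parity, and write $\chi_p=\chi_{\{p\}}$. Fix two modes $f,q$ of equal spin and set

$$z=\hat n_f-\hat n_q=\tfrac12(\chi_q-\chi_f).$$

We implement $e^{izg}$, for a general real function $g$ of other occupations, in four steps.

**Attaching a parity to a Jastrow factor.** Let $s$ be a permutation that exchanges disjoint equal-spin pairs $(p,p')$, all outside $S$. Define

$$W=\exp(i\pi\hat N_S\hat N_-),\qquad\hat N_S=\sum_{r\in S}\hat n_r,\qquad \hat N_-=\tfrac12\sum_{(p,p')}(c_p-c_{p'})^\dagger(c_p-c_{p'}).$$

This is one layer, diagonal after a $\pi/4$ rotation of each pair, and $W^2=1$. It acts as the identity when $\hat N_S$ is even. When $\hat N_S$ is odd, it negates $c_p-c_{p'}$ and fixes $c_p+c_{p'}$, so it exchanges the modes of each pair. Thus, for any real polynomial $Q$ of degree at most two in the occupations that changes sign under $s$,

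$$We^{iQ}W=e^{i\chi_SQ}.\tag{5}$$

This takes three layers. In particular, choosing $s=(f\,q)$ gives $e^{i\theta z\chi_S}$ in three layers for any $S$ that avoids $f$ and $q$.

**Removing the symmetry restriction.** Let $A$ be a set of modes of one spin, with $A$, $S$ and $\{f,q\}$ pairwise disjoint. We claim that, for every real polynomial $Q$ of degree at most two in the occupations of $A$,

$$e^{iz\chi_SQ}\ \text{ is a product of at most 27 layers.}\tag{6}$$

Expand $Q$ in the parities $\chi_T$ with $T\subseteq A$ and $|T|\le2$, and regard these as an orthonormal basis. Subtract a multiple of one parity of each available degree, so that the remainder $Q'$ has zero coefficient sum in each degree. The subtracted terms cost at most nine layers by eq. 5. If $|A|\le1$, nothing remains.

Otherwise, label $A$ by the integers modulo $|A|$. Consider the three involutions $p\mapsto-p$, $p\mapsto1-p$ and $(0\,1)$. The first two compose to the cyclic shift, so the three generate all permutations of $A$. A polynomial orthogonal to all three $(-1)$-eigenspaces is fixed by each involution and is therefore symmetric. Since $Q'$ is orthogonal to the symmetric polynomials, it follows that $Q'=Q_1+Q_2+Q_3$, with $Q_j$ odd under the $j$th involution. Each term

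$$z\chi_SQ_j=\tfrac12\big(\chi_{S\cup\{q\}}-\chi_{S\cup\{f\}}\big)Q_j$$

costs six layers by eq. 5. All these diagonal operators commute, so the total is $9+18=27$, with no Trotter error.

**Covering the strings of fixed electron number.** Consider the occupation strings of $w$ electrons in a set $R$ of $m$ modes. Let $\nu(m,w)$ be the smallest size of a family $\mathcal S$ of subsets of $R$ such that every real function on these strings can be written as

$$g=\sum_{S\in\mathcal S}\chi_SQ_S,\tag{7}$$

with $Q_S$ of degree at most two in the occupations of $R\setminus S$. We claim that, for an absolute constant $\mu$,

$$\nu(m,w)=1\quad(w\le2),\qquad\nu(m,w)\le1+\frac{16\mu}{m^2}\binom mw\quad(m\ge1).\tag{8}$$

Complementing all strings changes parities only by signs, so we may assume $w\le m/2$. The indicator of a string $x$ is $\prod_{p\in x}\hat n_p$, so the parities with $|T|\le w$ span all functions. For $w\le2$ we can therefore take $\mathcal S=\{\emptyset\}$.

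For $w\ge3$, let $\mathcal F_j$ be the span of the $\chi_T$ with $|T|=j$, restricted to our strings. On these strings $\sum_p\chi_p=m-2w$, so

$$\sum_{p\in T}\chi_{T\setminus\{p\}}=(m-2w)\chi_T-\sum_{p\in R\setminus T}\chi_{T\cup\{p\}}.\tag{9}$$

Let $U_j$ be the inclusion matrix whose rows are $j$-sets and whose columns are $(j-1)$-sets, with $U_0=0$. Comparing entries gives

$$U_j^{\mathsf T}U_j=U_{j-1}U_{j-1}^{\mathsf T}+(m-2j+2)I,$$

so $U_j$ has a left inverse for $1\le j\le w$. Applying it to eq. 9 yields $\mathcal F_{j-1}\subseteq\mathcal F_j+\mathcal F_{j+1}$. By downward induction, $\mathcal F_{w-1}+\mathcal F_w$ contains every function.

We now use Pikhurko's theorem on Turán systems (ref. 16, Theorem 1.2 and Lemma 2.3, with his $R=2$):

> There is an absolute constant $\mu$ such that, for all $m\ge t\ge2$, an $m$-element set has a family of at most $\mu\binom m{t-2}/\binom t2$ subsets of size $t-2$ with the property that every $t$-element subset contains one of them.

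For $t\in\{w-1,w\}$ this bound equals $\mu\binom mt/\binom{m-t+2}2$, which is at most $8\mu\binom mw/m^2$. Let $\mathcal S$ be the union of the two families. Every parity of degree $w-1$ or $w$ is then $\chi_S\chi_p\chi_r$ for some $S\in\mathcal S$ and $p,r\notin S$. This proves eq. 8.

**Combining the two spins.** Let $R_1$ and $R_2$ be sets of modes, one of each spin, that avoid $f$ and $q$. Let $g$ be a real function on the strings having $w_i$ electrons in the $m_i$ modes of $R_i$. Choose a basis of $\binom{m_2}{w_2}$ parities $\chi_T$ for the functions of the second string, and expand each coefficient by eq. 7:

$$g=\sum_T\sum_{S\in\mathcal S}\chi_{S\cup T}\,Q_{S,T}.$$

We use the right-hand side to define $g$ at all other electron numbers as well. By eq. 6, $e^{izg}$ costs at most $27\,\nu(m_1,w_1)\binom{m_2}{w_2}$ layers.

Finally, $B=\exp[\frac{i\pi}4(c_f^\dagger c_q+c_q^\dagger c_f)]$ is one layer. For any two such functions, the multiplexed rotation

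$$M=Be^{izg_2}B^\dagger e^{izg_1}\quad\text{costs at most}\quad56\,\nu(m_1,w_1)\binom{m_2}{w_2}\ \text{layers}.\tag{10}$$

On two determinants related by moving an electron from $f$ to $q$, $M$ is a Bloch-sphere rotation about the $z$ axis followed by one about the $y$ axis. The fermionic sign affects only the sense of the second rotation. The two angles can therefore be chosen to cancel the amplitude of the determinant with $f$ occupied. When $f$ and $q$ are both occupied or both empty, $M$ is the identity.

## 3 Results

### 3.1 Circuit depth analysis

Our main result is that **there is an absolute constant $C$ such that, for all $n,a,b$ and every reference determinant,**

$$\boxed{\ \frac{D-1}{2n^2}\ \le\ k^*\ \le\ C\Big(1+\frac D{n^2}\Big).\ }\tag{11}$$

**Lower bound.** States modulo phase form a manifold of real dimension $2D-2$. A smooth image of a manifold of smaller dimension has measure zero in it. Fact 3 therefore requires $k^*(4n^2-n)\ge2D-2$, and any $k$ violating this inequality misses almost every state. For example, a (4e,4o) space has 70 real dimensions, whereas one layer has 60 parameters.

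**Reductions for the upper bound.** By fact 1 and exchange of the spin labels, we may assume $b\le a\le n/2$, with the reference occupying the lowest-numbered modes of each spin. If $a+b\le1$, every state is a determinant and one layer suffices. If $a+b=2$, Section 2.2 gives $k^*\le2$. We now assume $a+b\ge3$, so that $a\ge2$. Since inverses of layers are layers, it is enough to map an arbitrary state to the reference.

**Eliminating the $\beta$ strings.** Assign each non-reference $\beta$ string to a class $(f,q)$, where $f>b$ is its highest occupied mode and $q\le b$ is its lowest empty mode. Within a class, a string is determined by the positions of $b-q$ electrons in $R_2=\{q+1,\dots,f-1\}$.

Process the classes in the order $f=n,\dots,b+1$ and, for each $f$, $q=b,\dots,1$. For each class apply eq. 10, with $R_1$ the set of all $\alpha$ modes. Distinct determinants in the class have distinct control strings, so all their amplitudes can be cancelled at once.

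The rotation may also act on other determinants, but it does not undo earlier steps. It preserves the occupations above $f$, so classes with larger $f$ stay empty. Strings in a class $(f,q')$ with $q'>q$ have both $f$ and $q$ occupied, so they are untouched. At the end only the reference $\beta$ string remains.

The class sizes sum to $\binom nb-1$. Using eq. 8 and $\binom na\ge\binom n2\ge n^2/4$, this stage costs at most

$$56\,\nu(n,a)\binom nb\le56(4+16\mu)\frac D{n^2}.\tag{12}$$

**Eliminating the $\alpha$ strings.** Repeat the procedure on the $\alpha$ modes, now with $R_1=\{q+1,\dots,f-1\}$ and $R_2=\emptyset$. There are $a(n-a)$ classes. Their control strings have $w=0,\dots,a-1$ electrons in $m=w,\dots,w+n-a-1$ modes. By eqs. 8 and 10 the cost is at most

$$56\,[\,a(n-a)+16\mu\Sigma\,],\qquad\Sigma=\sum_{w=3}^{a-1}\ \sum_{m=w}^{w+n-a-1}\frac1{m^2}\binom mw.\tag{13}$$

The first term is $O(D/n^2)$. For $a\le3$, we have $a(n-a)\le3n$, while $D\ge n\binom n2$ or $D\ge\binom n3$. For $a\ge4$, we have $a(n-a)\le n^2/4$ and $D\ge\binom n4$.

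The sum $\Sigma$ is empty unless $a\ge4$. Use $\binom mw/m^2\le\binom{m-2}{w-2}/[w(w-1)]$, sum over $m$, and put $j=a-1-w$. This gives

$$\Sigma\le\sum_{j=0}^{a-4}\frac{\binom{n-3-j}{a-2-j}}{(a-1-j)(a-2-j)}\le\frac{\binom{n-3}{a-2}}{(a-1)(a-2)}\sum_{j\ge0}\frac{(j+1)^2}{2^j}.$$

In the second inequality, successive binomial coefficients fall by at least a factor of two because $a\le n/2$. We also used $y+j\le(j+1)y$, valid for $y\ge1$, on both factors of the denominator. The last series equals 12, so

$$\Sigma\le\frac{12\,a(n-a)}{(a-2)\,n(n-1)(n-2)}\binom na\le\frac{24D}{n(n-1)}.\tag{14}$$

Equations 12–14 complete the proof of eq. 11.

**The restricted ansätze.** For $a+b\ge3$ (after the particle–hole reduction), every orbital rotation above consists of real $\pi/4$ rotations of disjoint pairs. Equation 11 therefore also holds for Re-uCJ. Conjugating by $e^{i\pi\hat n_p/2}$ on one mode of each pair turns these generators into imaginary ones. Each layer is thus a product of three Im-uCJ layers, two of them diagonal, and eq. 11 holds for Im-uCJ with $3C$ in place of $C$. In these sectors, complex rotations can reduce $k^*$ by at most a constant factor.

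### 3.2 Performance analysis for weak correlation

Far fewer layers are needed for the leading effects of dynamical correlation. Let $a=b=o$ and $v=n-o$. We show that **for every combination $|t\rangle$ of double excitations there are $k\le o(3o-1)/2$ layers with**

$$\prod_{j=1}^ke^{i\varepsilon Q_j}|\Phi\rangle=|\Phi\rangle+\varepsilon|t\rangle+O(\varepsilon^2).\tag{15}$$

Consider the part of $|t\rangle$ that empties a given pair of occupied modes $c_0,d_0$. Apply the normal form of eq. 3 to its virtual geminal, that is, pass to pair natural orbitals [18]. After absorbing a phase into the orbitals, this part is

$$i\sum_{l=1}^m\lambda_l\,c_l^\dagger c_0\,d_l^\dagger d_0|\Phi\rangle,\qquad\lambda_l\in\mathbb R .$$

Choose a real orthogonal matrix $O$, indexed by $0,\dots,m$, with $O_{p0}=(m+1)^{-1/2}$. Set $\tilde c_p=\sum_lO_{pl}c_l$ and $\tilde d_p=\sum_lO_{pl}d_l$, and define

$$Q=\sum_{pq}\Gamma_{pq}\,\tilde c_p^\dagger\tilde c_p\,\tilde d_q^\dagger\tilde d_q,\qquad\Gamma=(m+1)\,O\,\mathrm{diag}(0,\lambda_1,\dots,\lambda_m)\,O^{\mathsf T}.$$

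All virtual annihilation operators vanish on $|\Phi\rangle$, so

$$Q|\Phi\rangle=\sum_{l,l'=0}^m\frac{(O^{\mathsf T}\Gamma O)_{ll'}}{m+1}\,c_l^\dagger c_0\,d_{l'}^\dagger d_0|\Phi\rangle=\sum_{l=1}^m\lambda_l\,c_l^\dagger c_0\,d_l^\dagger d_0|\Phi\rangle.\tag{16}$$

One layer therefore handles the whole pair function. There are $o^2$ opposite-spin pairs, and each $\alpha\alpha$ pair can share a layer with a $\beta\beta$ pair. The total is $o^2+\binom o2=o(3o-1)/2$, which proves eq. 15.

For spin-adapted amplitudes, the same count is achieved with the spin-balanced layers of ref. 10. Write $|t\rangle=\frac12\sum t_{ij}^{rs}E_{ri}E_{sj}|\Phi\rangle$, with spin-summed excitations $E_{ri}$ and $t^{rs}_{ij}=t^{sr}_{ji}$, and split it into two parts.

- The part symmetric in $ij$ is a sum of $\binom{o+1}2$ terms $\phi_i\phi_jX_{rs}$, where $\phi=e_i$ or $(e_i+e_j)/\sqrt2$ and $X$ is symmetric. After a Takagi factorization of $X$, each term is given by eq. 16, with $c_l,d_l$ the two spin components of one spatial orbital.
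- For each $i<j$, the antisymmetric part has the normal form $i\sum_l\lambda_l(E_{r_li}E_{s_lj}-E_{s_li}E_{r_lj})$. Each of these two sums is given by eq. 16 with spin-summed occupations.

The total is again $\binom{o+1}2+2\binom o2=o(3o-1)/2$.

Standard double factorization uses up to $2ov$ layers [9]. It represents the full operator $T_2-T_2^\dagger$, whereas eq. 15 represents its action on the reference, which is the quantity fitted in ref. 10. For that task the dependence on $v$ disappears.

The count is also nearly optimal. General complex doubles have $2o^2v^2+4\binom o2\binom v2$ real dimensions. By fact 3, eq. 15 requires $k$ to be at least this number divided by $4n^2-n$. The ratio tends to $o(3o-1)/4$ as $v\to\infty$, half of our upper bound.

Finally, let $\Phi$ be a nondegenerate Hartree–Fock reference, $\varepsilon$ the Møller–Plesset coupling and $|t\rangle$ the first-order wavefunction. The state in eq. 15 differs from the exact state by $O(\varepsilon^2)$, so its energy error is $O(\varepsilon^4)$. With $o(3o-1)/2$ layers, the variational g-uCJ energy is thus exact through third order in any finite basis.

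### 3.3 Two-qubit gate costs

Under the Jordan–Wigner mapping, Givens and swap networks implement a layer exactly on a line of $2n$ qubits, with $O(n^2)$ nearest-neighbor gates in depth $O(n)$ [4,19]. Exclude the sectors in which every state is a determinant, so that $D\ge n^2/4$. Equation 11 then prepares every FCI state without ancillas at a cost

$$N_{\rm CNOT}=O(D),\qquad\text{depth}=O(D/n).\tag{17}$$

Both bounds are optimal for ancilla-free circuits, even with all-to-all connectivity. A circuit with $G$ CNOT gates on $2n$ qubits has one of finitely many layouts and at most $6G+6n$ real parameters. Reaching every state requires $6G+6n\ge2D-2$, and at most $n$ CNOT gates fit in one time step.

For $b=0$ the construction uses only the $n$ qubits of spin $\alpha$. Equation 17 therefore holds for every $n$-qubit state of Hamming weight $a$, with $2\le a\le n-2$ and $D=\binom na$. It removes the factor $a$ of ref. 11 and the ancillas of refs. 12 and 13, and it needs only nearest-neighbor gates.

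## 4 Conclusions

We have shown that the uCJ ansatz becomes exact at $k=\Theta(1+D/n^2)$ for every electron number, and that the resulting circuits have asymptotically optimal size and ancilla-free depth. The two-electron exactness seen numerically for single-layer g-uCJ holds in every basis once the reference orbitals are relaxed, and it extends to strongly orthogonal geminal products. Between these regimes, $o(3o-1)/2$ layers capture all double excitations to first order.

These results concern what the ansatz can represent, and they do not guarantee that a variational optimizer will find the parameters. The constant $C$ is large and has not been optimized, so the constructions of Sections 2.2 and 3.2 are the ones suited to small active spaces. The lower bound in eq. 11 applies to generic states, and particular molecular ground states may need far fewer layers.
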